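\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title{Universal bounds for projections arising from covering maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newcommand{\manlabel}{}
\newtheorem*{Thmmanual}{Theorem \manlabel}
\newenvironment{Thmman}[1]{\renewcommand{\manlabel}{#1}\begin{Thmmanual}}{\end{Thmmanual}}
\theoremstyle{definition}
\newtheorem{Dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[equation]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\chio}{\chi^{\mathrm{orb}}}

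\begin{document}

\begin{abstract}
Let $P:\Sigma\to S$ be a finite cover of surfaces. Tang showed that nearest point projection from the curve complex $\C(\Sigma)$ to the lifted copy of $\C(S)$ can be computed by minimising an intersection number, up to an error depending on $\Sigma$ and $\deg P$. We prove that the error is at most $160$, for all surfaces and all degrees, and for orbifold covers as well. The corresponding bound for circumcentres of deck group orbits is also universal. Finally, we show that the projection is $(40\deg P)$--Lipschitz as a map to $\C(S)$. This gives the quasi-isometric embedding theorem of Rafi and Schleimer with a constant which does not depend on the surfaces and is optimal up to the factor $40$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The curve complex}

Every surface $S=(S,\Omega)$ in this paper is closed, connected and oriented, and comes with a finite, possibly empty, set $\Omega$ of marked points. If $S$ has genus $g$ and $|\Omega|=m$, we put
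\[\xi(S)=3g-3+m \qquad\text{and}\qquad \zeta(S)=2g-2+m=-\chi(S-\Omega).\]
Note that $\zeta(S)\ge2$ whenever $\xi(S)\ge2$. Closed curves and their homotopies are taken in $S-\Omega$. A simple closed curve is \emph{inessential} if it bounds a disc with at most one marked point. The word \emph{curve} on its own means an essential simple closed curve, or its homotopy class.

We write $\C(S)$ for the set of curves on $S$. When $\xi(S)\ge 2$, we join disjoint curves by edges of length one. The resulting graph is the $1$--skeleton of the curve complex, and we denote its metric by $d_S$. Distance is controlled by the geometric intersection number $i(\cdot,\cdot)$ as follows.

\begin{Lem}[\cite{Hem}, \cite{Sch}]\label{hempel}
If $\xi(S)\ge2$ and $x,y\in\C(S)$ satisfy $i(x,y)>0$, then $d_S(x,y)\le 2\log_2 i(x,y)+2$. \qed
\end{Lem}

The graph $\C(S)$ is Gromov hyperbolic by a theorem of Masur and Minsky \cite{MM1}, and a single hyperbolicity constant works for all surfaces \cite{Aou,Bow2,CRS,HPW}. Our purpose is to establish the same kind of independence for the projections associated with covering maps.

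\subsection{Statement of results}

Let $P:\Sigma\to S$ be a finite degree covering map, where $\xi(S)\ge1$ and $\xi(\Sigma)\ge2$. We allow orbifold covers; the definition is recalled in Section \ref{secops}. For $c\in\C(S)$, let $\Pi(c)\subseteq\C(\Sigma)$ be the set of components of $P^{-1}(c)$. Rafi and Schleimer \cite{RS} proved that $\Pi$ is a quasi-isometric embedding, and Tang \cite{Tan1} gave a second proof.

Given $\alpha\in\C(\Sigma)$, consider the function
\[\ell_\alpha(c)=i(\alpha,P^{-1}(c)),\qquad c\in\C(S).\]
For ordinary covers this equals $i(P(\alpha),c)$. A curve $b$ at which $\ell_\alpha$ is smallest will be called a \emph{minimiser} for $\alpha$. Following Tang \cite{Tan2}, we choose any minimiser $b$ and set $\pi(\alpha)=\Pi(b)$.

The main theorem of \cite{Tan2} bounds the distance from $\pi(\alpha)$ to the points of $\Pi(\C(S))$ nearest to $\alpha$ in terms of $\xi(\Sigma)$ and $\deg P$. For regular covers, that paper gives a bound of the same type for the distance from $\pi(\alpha)$ to a circumcentre of the deck group orbit of $\alpha$, that is, to the centre of a smallest ball containing the orbit. Aougab, Lahn, Loving and Miller \cite{ALLM} later made the circumcentre result effective for closed surfaces, with a bound which is a function of $\chi(S)$ and $\deg P$. We show that neither parameter is needed.

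\begin{Thmman}{\ref{coverproj}}
Let $\alpha\in\C(\Sigma)$ and $x\in\pi(\alpha)$. Then
\[d_\Sigma(\alpha,x)+d_\Sigma(x,\gamma)\le d_\Sigma(\alpha,\gamma)+160\]
for all $\gamma\in\Pi(\C(S))$. In particular, $x$ is within distance $160$ of every nearest point projection of $\alpha$ to $\Pi(\C(S))$. If $\zeta(\Sigma)>192$, then $160$ may be replaced by $42$.
\end{Thmman}

\begin{Thmman}{\ref{covercirc}}
Suppose $P$ is regular, with deck group $G$. Let $\alpha\in\C(\Sigma)$ and $x\in\pi(\alpha)$. Then $x$ is within distance $173$ of every circumcentre of $G\alpha$, and
\[d_\Sigma(\alpha,x)\le\tfrac12\diam(G\alpha)+80.\]
\end{Thmman}

One can also measure distances in $\C(S)$ instead of $\C(\Sigma)$. The degree must then appear, and we determine the correct dependence up to an absolute factor.

\begin{Thmman}{\ref{coverlip}}
Suppose $\xi(S)\ge2$. If $a$ and $b$ are minimisers for $\alpha$ and $\beta$ respectively, then
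\[d_S(a,b)\le 40\deg P\cdot\max\{1,d_\Sigma(\alpha,\beta)\}.\]
In particular, this holds whenever $\alpha\in\Pi(a)$ and $\beta\in\Pi(b)$.
\end{Thmman}

Since disjoint curves have disjoint preimages, the last assertion contains the Rafi--Schleimer theorem for $\xi(S)\ge2$. The best earlier estimates known to us are those of Aougab, Patel and Taylor \cite[Theorem 7.1]{APT}. In place of $40\deg P$, they obtain $80e^{54}\pi\,\zeta(S)^{13}\deg P$ for closed surfaces, and a constant multiple of $\zeta(S)^{38}(\deg P)^5$ for punctured surfaces. They also observe that linear growth in the degree is unavoidable. Example \ref{sharp} shows that $40$ cannot be replaced by any number less than $1$, for any surface of genus at least three. Thus the bound in Theorem \ref{coverproj} is universal even though the quasi-isometry constants of $\Pi$ are not. We do not claim that any of our numerical constants is best possible.

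\subsection{Organisation}

Section \ref{secsurgery} contains some surgery arguments, ending with a collar inequality for curves which minimise intersection with a given closed curve. In Section \ref{secgeod} we give a condition on intersection numbers which forces a curve to lie near a geodesic. Conditions of this form are due to Bowditch \cite{Bow1,Bow2}. We derive the explicit version we need using the bicorn method of Przytycki and Sisto \cite{PS}, which builds on \cite{HPW}.

The main theorems are proved in Section \ref{seccover}. The point is that lifting the collar inequality to $\Sigma$ costs a factor of $\deg P$, while the condition of Section \ref{secgeod} tolerates a factor proportional to $\zeta(\Sigma)$. Unlike \cite{Tan2}, we use neither the Rafi--Schleimer theorem nor a passage to a regular cover. Theorem \ref{coverlip} rests on Lemma \ref{disjoint}, whose proof occupies Section \ref{secbands}.

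\section{Surgery on curves}\label{secsurgery}

In this section $S$ is any surface with $\xi(S)\ge1$.

\subsection{Notation}

A \emph{multicurve} is a finite disjoint union of curves. Parallel components are allowed, and intersection numbers are summed over components. A finite family of curves is \emph{taut} if its members are pairwise in minimal position and there are no triple points. Every finite family has a taut realisation. If two multicurves are in minimal position, then a third can be isotoped into minimal position with both, by removing innermost bigons.

A graph $\Gamma\subset S-\Omega$ \emph{carries} a curve $y$ if $y$ is homotopic to a closed edge path which traverses each edge of $\Gamma$ at most once. If $\Gamma$ and $\Gamma'$ carry $y$ and $y'$, and meet transversely away from their vertices, then $i(y,y')\le|\Gamma\cap\Gamma'|$. For example, suppose $a'$ and $b'$ are subarcs of transverse curves $a$ and $b$, and $a'\cup b'$ carries $y$. Pushing $a$ off itself gives $i(y,a)\le|b'\cap a|$.

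\subsection{Index and bicorns}

Let $b$ and $c$ be transverse closed $1$--submanifolds of $S-\Omega$. The pieces obtained by cutting $S$ along $b\cup c$ are called \emph{faces}. The \emph{index} of a face $D$, or of a subsurface $D$ made up of faces, is
\[\ind(D)=\chi(D)-\tfrac12|D\cap\Omega|-\tfrac14\#\{\text{convex corners}\}+\tfrac14\#\{\text{reflex corners}\}.\]
This is the usual Euler measure with a weight at each marked point, and it is additive over faces. A face has positive index exactly when it is an unmarked bigon, or a disc with no corners and at most one marked point. By additivity and the bigon criterion, $b$ and $c$ are multicurves in minimal position if and only if every face has non-positive index.

Now let $b$ and $c$ be curves in minimal position. A \emph{bicorn} is an embedded circle made of one subarc of $b$ and one subarc of $c$. A disc bounded by a bicorn has non-positive index. Therefore \emph{an inessential bicorn bounds a disc with exactly one marked point and two convex corners.}

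\begin{Lem}\label{twobigons}
Let $B$ be either $b$ or a subarc of $b$. Let $c_1,c_2$ be subarcs of $c$ which meet $B$ exactly in their endpoints, and which leave a common endpoint $p$ in opposite directions. For $j=1,2$, let $b_j\subset B$ be an arc with the same endpoints as $c_j$, and suppose the bicorn $b_j\cup c_j$ is inessential.

Then some curve in $\C(S)$ is homotopic to a closed path traversing each of $b_1,c_1,b_2,c_2$ once. If $b_1$ and $b_2$ leave $p$ in the same direction, so that one contains the other, then both passages over their common arc may be deleted.
\end{Lem}

\begin{proof}
Let $D_j$ be the once-marked disc bounded by $b_j\cup c_j$. The interior of $c_2$ and the components of $B-b_1$ are disjoint from $\partial D_1$. They begin outside $D_1$, because the corners of $D_1$ are convex. Hence $\partial D_2$ misses the interior of $D_1$, and likewise $\partial D_1$ misses the interior of $D_2$. As $D_1\ne D_2$, the two interiors are disjoint.

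Shrink the discs slightly and join them by a short band at $p$. The result is a disc with two marked points, whose boundary is essential since $\xi(S)\ge1$. This boundary is homotopic to the product of the oriented loops $\partial D_1$ and $\partial D_2$, based at $p$. If $b_1$ and $b_2$ leave $p$ in the same direction, the discs lie on opposite sides of the common arc, and the two passages over it cancel.
\end{proof}

\begin{Cor}\label{three}
If subarcs $b'\subset b$ and $c'\subset c$ meet in exactly three points, then $b'\cup c'$ carries a curve.
\end{Cor}

\begin{proof}
The three points bound two consecutive arcs $c_1,c_2$ of $c'$, each of which forms a bicorn with a subarc of $b'$. Either one of these bicorns is essential, or Lemma \ref{twobigons} applies with $B=b'$.
\end{proof}

\subsection{A distance estimate}

The next lemma is a simple instance of the refinements of Lemma \ref{hempel} found by Aougab \cite{Aou} and Bowditch \cite{Bow2}.

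\begin{Lem}\label{linear}
Suppose $\xi(S)\ge2$, write $\zeta=\zeta(S)$, and let $x,y\in\C(S)$.
\begin{enumerate}
\item If $i(x,y)<\zeta$, then $d_S(x,y)\le2$.
\item If $i(x,y)\le K\zeta$ with $K\ge3$, then $d_S(x,y)\le2\log_2(3K)+4$.
\end{enumerate}
For $K=10$, $52$ and $112$, this gives $d_S(x,y)\le13$, $18$ and $20$ respectively.
\end{Lem}

\begin{proof}
Put $x$ and $y$ in minimal position and let $n=i(x,y)$. If $d_S(x,y)\ge3$, then $x$ and $y$ \emph{fill}: all faces are discs with at most one marked point. In that case $-\zeta\ge\chi(x\cup y)=-n$. This proves (1).

For (2), we may assume $n\ge\zeta\ge4$, by (1) and Lemma \ref{hempel}. Take a subarc $x'\subset x$ which meets $y$ in exactly $\zeta-1$ points. These points cut $y$ into $\zeta-1$ arcs. The union $y'$ of some two consecutive arcs contains at most $2n/(\zeta-1)$ components of $y-x$, so
\[|y'\cap x|\le \frac{2K\zeta}{\zeta-1}+1\le 3K.\]
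By Corollary \ref{three}, $x'\cup y'$ carries a curve $z$. It satisfies $i(z,y)<\zeta$ and $i(z,x)\le3K$. Now apply (1) and Lemma \ref{hempel}.
\end{proof}

\subsection{A collar inequality}

It is a familiar principle that a shortest essential curve has a collar of width comparable to its length; see \cite{Sap} for related estimates for geodesic currents. We need a combinatorial version in the presence of marked points.

\begin{Lem}\label{collar}
Let $b$ and $c$ be curves in minimal position. Let $\mu$ be a closed curve, not necessarily simple, which is transverse to both and misses $b\cap c$. For an edge path $u$ in $b\cup c$, let $|u|$ be its number of crossings with $\mu$, counted with multiplicity. Suppose $|u|\ge|b|$ whenever $u$ is closed and homotopic to a curve in $\C(S)$. Then
\[|b|\;i(b,c)\le4\,|c|.\]
\end{Lem}

\begin{proof}
Put $L=|b|$. Since $|c|\ge L$, we may assume $i(b,c)\ge2$. It is enough to show that any two consecutive edges $c_1,c_2$ of $c$ satisfy $|c_1|+|c_2|\ge L/2$, and then to sum over the points of $b\cap c$.

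Suppose instead that $c_1$ and $c_2$ meet at $p$ and that $t=|c_1|+|c_2|<L/2$. The endpoints of $c_j$ cut $b$ into two arcs $b_j$ and $\bar b_j$, labelled so that $|b_j|\le L/2\le|\bar b_j|$. Then $|b_j|+|c_j|<L$, so both bicorns $b_j\cup c_j$ are inessential. If $b_1$ and $b_2$ left $p$ in the same direction, Lemma \ref{twobigons} would give $L\le t+\bigl||b_1|-|b_2|\bigr|<L$. They therefore leave in opposite directions, and the same lemma gives
\begin{equation}\label{eqcollar}
t+|b_1|+|b_2|\ge L.
\end{equation}
Hence $|b_1|+|b_2|>t$, and we may assume $|b_1|>|c_1|$. Then $|\bar b_1|+|c_1|<L$, so the bicorn $\bar b_1\cup c_1$ is also inessential. As $\bar b_1$ and $b_2$ leave $p$ in the same direction, Lemma \ref{twobigons} now gives
\[t+|\bar b_1|-|b_2|\ge L.\]
Adding this to \eqref{eqcollar} yields $2t+L\ge2L$, a contradiction.
\end{proof}

\section{Geodesics in the curve complex}\label{secgeod}

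Throughout this section, $\Sigma$ is a surface with $\xi(\Sigma)\ge2$, and $\zeta=\zeta(\Sigma)$. We write $[\alpha,\beta]$ for any geodesic from $\alpha$ to $\beta$ in $\C(\Sigma)$.

\subsection{Slim triangles}

The arguments here adapt those of \cite{HPW,PS} so as to treat surfaces with and without marked points together. For bicorns on surfaces without marked points, smaller constants can be found in \cite{CJM,KK}.

\begin{Dfn}
For curves $\alpha,\beta$ in minimal position, $\B(\alpha,\beta)$ is the finite set consisting of $\alpha$, $\beta$, and all curves carried by graphs $a\cup b$, where $a\subset\alpha$ and $b\subset\beta$ are subarcs with $|a\cap b|=3$. We set $\B(\alpha,\alpha)=\{\alpha\}$.
\end{Dfn}

Let $h=2$ if $\zeta\ge6$, and let $h=6$ otherwise. By Lemmas \ref{hempel} and \ref{linear}, curves which intersect at most five times are at distance at most $h$.

\begin{Lem}\label{slim}
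If $\alpha,\beta,\gamma$ is a taut family, then every $y\in\B(\alpha,\beta)$ is within distance $h$ of $\B(\alpha,\gamma)\cup\B(\gamma,\beta)$.
\end{Lem}

\begin{proof}
We may assume that $y$ is carried by $a\cup b$ as in the definition. Trim $a$ and $b$ so that each has its endpoints on the other. If $\gamma$ meets each of them at most twice, then $i(y,\gamma)\le4$ and we are done.

Otherwise, let $c$ be a minimal subarc of $\gamma$ which meets one of them, say $a$, three times. Then $|c\cap b|\le2$. The smallest subarc $a'\subset a$ containing $a\cap c$ lies in the interior of $a$, so $|a'\cap b|\le1$. By Corollary \ref{three}, $a'\cup c$ carries a curve $y'\in\B(\alpha,\gamma)$. Isotope this graph by pushing $a'$ off $a$, towards the side on which $c$ leaves its initial point. The new graph meets $a$ at most twice and $b$ at most three times. Thus $i(y,y')\le5$.
\end{proof}

\begin{Lem}\label{near}
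Realise the vertices $\gamma_0,\dots,\gamma_n$ of a geodesic as a taut family. Then every curve in $\B(\gamma_0,\gamma_n)$ is within distance $66$ of some $\gamma_k$. If $\zeta\ge6$, then $66$ may be replaced by $18$.
\end{Lem}

\begin{proof}
We may assume $n\ge1$. Since $\B(\gamma_s,\gamma_{s+1})=\{\gamma_s,\gamma_{s+1}\}$, repeated bisection using Lemma \ref{slim} shows that for $s<t$, every curve in $\B(\gamma_s,\gamma_t)$ is within $h\lceil\log_2(t-s)\rceil$ of $\{\gamma_s,\dots,\gamma_t\}$.

Choose $i<j$ and $y\in\B(\gamma_i,\gamma_j)$ to maximise $D=d_\Sigma(y,\{\gamma_i,\dots,\gamma_j\})$, and let $\gamma_k$ realise this distance. Put
\[r=2D+2h+1,\qquad s=\max\{i,k-r\},\qquad t=\min\{j,k+r\}.\]
Applying Lemma \ref{slim} at most twice, we find a curve $y'$ within $2h$ of $y$ which lies in $\B(\gamma_s,\gamma_t)$, or in $\B(\gamma_i,\gamma_s)$ with $i<s$, or in $\B(\gamma_t,\gamma_j)$ with $t<j$. In the last two cases, maximality of $D$ puts $y'$ within $D$ of some $\gamma_l$ with $|l-k|\ge r$. This is impossible, as $d_\Sigma(\gamma_k,\gamma_l)\le2D+2h$. So $y'\in\B(\gamma_s,\gamma_t)$, and
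\[D\le 2h+h\lceil\log_2(4D+4h+2)\rceil.\]
This forces $D\le66$ when $h=6$, and $D\le18$ when $h=2$.
\end{proof}

\subsection{A criterion via intersection numbers}

\begin{Prop}\label{criterion}
Suppose $\alpha,\beta,x\in\C(\Sigma)$ satisfy
\[i(\alpha,x)\;i(x,\beta)\le24\,\zeta\; i(\alpha,\beta).\]
Then $x$ is within distance $79$ of every geodesic $[\alpha,\beta]$, and within distance $20$ if $\zeta>192$. Moreover, for every $z\in\C(\Sigma)$, the curve $x$ is within distance $85$ of $[\alpha,z]\cup[z,\beta]$.
\end{Prop}

\begin{proof}
Realise $x$ and the vertices of the given geodesics as a taut family. We claim that some $y\in\B(\alpha,\beta)$ satisfies $i(x,y)\le\sqrt{192\zeta}$.

Put $p=i(\alpha,x)$, $q=i(\beta,x)$ and $k=\lfloor\sqrt{48\zeta}\rfloor+1$. If $p\le k$ or $q\le k$, take $y=\alpha$ or $y=\beta$. Otherwise, consider the $p$ open subarcs of $\alpha$ which consist of $k$ consecutive components of $\alpha-x$ and the $k-1$ points between them. Consider also the $q$ analogous subarcs of $\beta$. Each point of $\alpha\cap\beta$ lies in $k$ arcs of each kind. So the average number of points in which an arc of the first kind meets an arc of the second is
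\[\frac{k^2\,i(\alpha,\beta)}{pq}\ge\frac{k^2}{24\zeta}>2.\]
Some pair therefore meets at least three times. After passing to subarcs, Corollary \ref{three} provides $y\in\B(\alpha,\beta)$ with $i(x,y)\le2(k-1)$. This proves the claim.

Since $\zeta\ge2$, we have $\sqrt{192\zeta}\le10\zeta$. Lemma \ref{linear} gives $d_\Sigma(x,y)\le13$ in general, and $d_\Sigma(x,y)\le2$ when $\zeta>192$. By Lemmas \ref{slim} and \ref{near}, the three distances in the statement are at most $13+66$, $2+18$ and $13+6+66$.
\end{proof}

\section{Covering maps}\label{seccover}

\subsection{Lifting curves}\label{secops}

Give each marked point of a surface an \emph{order} in $\{2,3,\dots,\infty\}$, and give all other points order $1$. By a \emph{covering map} $P:\Sigma\to S$ we mean a finite branched cover such that
\[\ord(P(p))=\deg_p(P)\,\ord(p)\qquad\text{for all }p\in\Sigma,\]
where $\deg_p(P)$ is the local degree. If every marked point has infinite order, this is an ordinary cover of the complements of the marked points. As in the introduction, we assume $\xi(S)\ge1$ and $\xi(\Sigma)\ge2$. From now on, $\Omega$ denotes the set of marked points of $S$.

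The orbifold Euler characteristic $\chio=2-2g-\sum_p(1-1/\ord(p))$ is multiplicative under covers. Since $\xi(\Sigma)\ge2$, we have $-\zeta(\Sigma)\le\chio(\Sigma)<0$. Hence $\chio(S)<0$. As $\xi(S)\ge1$, this implies $\chio(S)\le-1/6$, the extreme case being a sphere with orders $2,2,2,3$. Therefore
\begin{equation}\label{eqdeg}
\deg P\le6\,\zeta(\Sigma).
\end{equation}

\begin{Lem}\label{lift}
If $b$ and $c$ are curves in minimal position on $S$, then $P^{-1}(b)$ and $P^{-1}(c)$ are multicurves in minimal position on $\Sigma$.
\end{Lem}

\begin{proof}
A face $F'$ on $\Sigma$ covers a face $F$ on $S$ with some degree $k$, and has $k$ times as many corners. Every $p\in P^{-1}(\Omega)$ is marked or has $\deg_p(P)\ge2$. So the number $\deg_p(P)-1$, increased by $\frac12$ if $p$ is marked, is at least $\frac12\deg_p(P)$. The Riemann--Hurwitz formula now gives $\ind(F')\le k\ind(F)\le0$.
\end{proof}

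In particular, the operations $\Pi$ and $\pi$ of the introduction are defined.

\begin{Lem}\label{mincollar}
If $b$ is a minimiser for $\alpha\in\C(\Sigma)$, then
\[\ell_\alpha(b)\;i(b,c)\le4\,\ell_\alpha(c)\qquad\text{for all }c\in\C(S).\]
\end{Lem}

\begin{proof}
Put $b$ and $c$ in minimal position. By Lemma \ref{lift}, we can put $\alpha$ in minimal position with both $P^{-1}(b)$ and $P^{-1}(c)$, avoiding the preimages of $\Omega$ and $b\cap c$. Take $\mu=P\circ\alpha$ in Lemma \ref{collar}, so that $|b|=\ell_\alpha(b)$ and $|c|=\ell_\alpha(c)$. Suppose a closed edge path $u$ is homotopic to a curve $y$. The full preimage of $u$ crosses $\alpha$ exactly $|u|$ times and is homotopic to $P^{-1}(y)$. Thus $|u|\ge\ell_\alpha(y)\ge|b|$, and Lemma \ref{collar} applies.
\end{proof}

\subsection{Nearest point projections}

\begin{Thm}\label{coverproj}
Let $\alpha\in\C(\Sigma)$ and $x\in\pi(\alpha)$. Then
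\[d_\Sigma(\alpha,x)+d_\Sigma(x,\gamma)\le d_\Sigma(\alpha,\gamma)+160\]
for all $\gamma\in\Pi(\C(S))$. In particular, $x$ is within distance $160$ of every nearest point projection of $\alpha$ to $\Pi(\C(S))$. If $\zeta(\Sigma)>192$, then $160$ may be replaced by $42$.
\end{Thm}

\begin{proof}
Let $x\in\Pi(b)$ and $\gamma\in\Pi(c)$, where $b$ is a minimiser for $\alpha$. By Lemma \ref{mincollar} and \eqref{eqdeg},
\[i(\alpha,x)\;i(x,P^{-1}(c))\le\ell_\alpha(b)\cdot\deg P\cdot i(b,c)\le24\,\zeta(\Sigma)\;i(\alpha,P^{-1}(c)).\]
The first and last expressions are sums over the components of $P^{-1}(c)$. So some component $\beta$ satisfies the hypothesis of Proposition \ref{criterion}, and hence
\[d_\Sigma(\alpha,x)+d_\Sigma(x,\beta)\le d_\Sigma(\alpha,\beta)+2\cdot79.\]
Since $d_\Sigma(\beta,\gamma)\le1$, replacing $\beta$ by $\gamma$ costs at most $2$. If $\zeta(\Sigma)>192$, we use $20$ in place of $79$. Finally, a nearest point projection $\gamma$ satisfies $d_\Sigma(\alpha,\gamma)\le d_\Sigma(\alpha,x)$, which gives the bound on $d_\Sigma(x,\gamma)$.
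\end{proof}

\subsection{Circumcentres of orbits}

We begin with a combinatorial systolic inequality. The fact about smoothings used in its proof is known (see \cite{Thu}); we include an argument.

\begin{Lem}\label{systole}
Let $\mu$ be a closed curve in general position on $S$, with $V$ double points. Then some $c\in\C(S)$ satisfies $i(\mu,c)^2\le8V$.
\end{Lem}

\begin{proof}
Choose $c$ to minimise $i(\mu,c)$, and assume this number is positive. Lemma \ref{collar}, applied to slightly perturbed hyperbolic geodesic representatives, gives
\begin{equation}\label{eqsys}
i(\mu,c)\;i(c,c')\le4\,i(\mu,c')\qquad\text{for all }c'\in\C(S).
\end{equation}
A \emph{smoothing} of $\mu$ is an embedded $1$--manifold $\nu$ obtained by resolving each double point in one of the two possible ways. We can draw $\nu$ so that it misses $\mu$ near the double points and crosses each of the $2V$ edges of $\mu$ at most once. Summing \eqref{eqsys} over the essential components of $\nu$ gives $i(\mu,c)\,i(\nu,c)\le8V$. It remains to find a smoothing with $i(\nu,c)\ge i(\mu,c)$.

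Fix a finite area hyperbolic structure on $S-\Omega$. For a finite system $\eta$ of closed curves, let $T(\eta)$ be the product of the absolute traces $2\cosh(l/2)$ of its components, where $l$ is the infimal length in the homotopy class. The identity $\tr A\tr B=\tr AB+\tr AB^{-1}$ shows that $T(\eta)\le T(\eta')+T(\eta'')$, where $\eta'$ and $\eta''$ are the two resolutions of a double point. Thus $T(\mu)\le\sum_\nu T(\nu)$, the sum being over all smoothings. Now let the length $t$ of $c$ tend to zero, keeping the other Fenchel--Nielsen coordinates fixed. The length of any closed curve $\eta$ is then $2\,i(\eta,c)\log(1/t)+O(1)$. So, for any system $\eta$, the quantity $T(\eta)$ is comparable to $t^{-i(\eta,c)}$. Comparing exponents gives $i(\mu,c)\le\max_\nu i(\nu,c)$.
\end{proof}

\begin{Thm}\label{covercirc}
Suppose $P$ is regular, with deck group $G$. Let $\alpha\in\C(\Sigma)$ and $x\in\pi(\alpha)$. Then $x$ is within distance $173$ of every circumcentre of $G\alpha$, and
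\[d_\Sigma(\alpha,x)\le\tfrac12\diam(G\alpha)+80.\]
\end{Thm}

\begin{proof}
Let $x\in\Pi(b)$, where $b$ is a minimiser, and put $M=\max_{g\in G}i(\alpha,g\alpha)$. Choose a $G$--invariant finite area hyperbolic metric on the complement of the marked points of $\Sigma$, and let $\alpha^*$ be the geodesic homotopic to $\alpha$. Represent $\alpha$ by the graph of $\epsilon(2+\cos\theta)$ in a collar of $\alpha^*$, where $\theta$ is the angular coordinate and $\epsilon$ is small.

If $g\alpha^*\ne\alpha^*$, then $|\alpha\cap g\alpha|=i(\alpha,g\alpha)$. If $g\ne1$ preserves $\alpha^*$, then $g$ rotates the collar or exchanges its sides, so $\alpha$ meets $g\alpha$ transversely in at most two points. After a small perturbation, $\mu=P\circ\alpha$ is in general position in $S-\Omega$, and it has $V=\frac12\sum_{g\ne1}|\alpha\cap g\alpha|$ double points. Lifting homotopies shows that $\ell_\alpha(c)\le i(\mu,c)$ for all $c$. So Lemma \ref{systole} and \eqref{eqdeg} give
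\[\ell_\alpha(b)^2\le8V\le24\,\zeta(\Sigma)\max\{M,2\}.\]
As $P^{-1}(b)$ is $G$--invariant, we have $i(x,g\alpha)\le\ell_\alpha(b)$ for all $g\in G$.

If $M\ge2$, choose $g$ with $i(\alpha,g\alpha)=M$. Proposition \ref{criterion} then gives
\begin{equation}\label{eqcirc}
d_\Sigma(x,[\alpha,g\alpha])\le79\qquad\text{and}\qquad d_\Sigma(x,[\alpha,z]\cup[z,g\alpha])\le85
\end{equation}
for every curve $z$. If $M\le1$, then $i(\alpha,x)\le\sqrt{48\zeta(\Sigma)}\le10\zeta(\Sigma)$. Thus $d_\Sigma(\alpha,x)\le13$ by Lemma \ref{linear}, and \eqref{eqcirc} holds with $g=1$.

Put $r=d_\Sigma(\alpha,x)$. Since $\diam(Gx)\le1$, every point of $G\alpha$ is at distance between $r-1$ and $r+1$ from $x$. The first part of \eqref{eqcirc} gives $2r-1\le\diam(G\alpha)+158$, which implies the stated bound on $r$.

A circumcentre is within $r+1$ of every point of $G\alpha$. Let $z$ be a vertex nearest to the circumcentre. Distances between vertices are integers, so $z$ is also within $r+1$ of every point of $G\alpha$. By the second part of \eqref{eqcirc}, some $\alpha'\in\{\alpha,g\alpha\}$ satisfies
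\[d_\Sigma(z,x)\le d_\Sigma(z,\alpha')-d_\Sigma(x,\alpha')+170\le172.\qedhere\]
\end{proof}

\subsection{Lipschitz constants}

The following lemma will be proved in Section \ref{secbands}.

\begin{Lem}\label{disjoint}
Suppose $\xi(S)\ge2$. Let $\alpha,\beta\in\C(\Sigma)$ satisfy $i(\alpha,\beta)=0$, and let $a$ and $b$ be minimisers for $\alpha$ and $\beta$. Then $d_S(a,b)\le40\deg P$.
\end{Lem}

\begin{Thm}\label{coverlip}
Suppose $\xi(S)\ge2$. If $a$ and $b$ are minimisers for $\alpha$ and $\beta$ respectively, then
\[d_S(a,b)\le 40\deg P\cdot\max\{1,d_\Sigma(\alpha,\beta)\}.\]
In particular, this holds whenever $\alpha\in\Pi(a)$ and $\beta\in\Pi(b)$.
\end{Thm}

\begin{proof}
If $\alpha=\beta$, this is Lemma \ref{disjoint}. Otherwise, choose a minimiser for each interior vertex of $[\alpha,\beta]$ and apply the lemma to each edge. If $\alpha\in\Pi(a)$, then $\ell_\alpha(a)=0$, so $a$ is a minimiser for $\alpha$.
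\end{proof}

\begin{Ex}[Cyclic covers]\label{sharp}
Let $S$ have genus at least three and let $n\ge1$. We construct curves at distance $n$ which have disjoint lifts to a cover of degree $n$.

First we use a standard subsurface projection argument to find homologous non-separating curves $x_0,\dots,x_n$ with $i(x_k,x_{k+1})=0$ and $d_S(x_0,x_k)=k$. Given $x_0,\dots,x_k$, let $W$ be $S$ cut along $x_k$. The curves in $\C(W)$ which separate the two boundary components of $W$ are homologous to $x_k$. They form a non-empty set which is invariant under the pure mapping class group of $W$, and hence unbounded \cite{MM1}. Every curve other than $x_k$ has a subsurface projection to $\C(W)$, and disjoint curves have projections a bounded distance apart \cite[Lemma 2.3]{MM2}. So we can choose $x_{k+1}$ in this set so that it is not joined to $x_0$ by any path of length at most $k$ avoiding $x_k$. Then $d_S(x_0,x_{k+1})=k+1$.

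Now pass to the infinite cyclic cover dual to $x_0$, with deck group generated by $\tau$. We can choose lifts so that $\tilde x_{k+1}$ lies strictly between $\tilde x_k$ and $\tau\tilde x_k$. By induction, $\tilde x_n$ lies strictly between $\tilde x_0$ and $\tau^n\tilde x_0$. The images of $\tilde x_0$ and $\tilde x_n$ in the quotient by $\tau^n$ are therefore disjoint.
\end{Ex}

\section{Band decompositions}\label{secbands}

Assume $\xi(S)\ge2$, write $\zeta=\zeta(S)$, and fix filling curves $a$ and $b$ in minimal position on $S$. In this section, an \emph{arc} of $a$ or $b$ is a closed subarc whose endpoints are not in $a\cap b$. Each arc has $\deg P$ disjoint lifts to $\Sigma$.

The proof of Lemma \ref{disjoint} has two parts. We first consider arcs $I\subset a$ and $J\subset b$ which have disjoint lifts. We show that $I$ can be shortened so that fewer of its lifts meet a given lift of $J$, at a bounded cost in $\C(S)$. This can happen fewer than $\deg P$ times. We then use the collar inequality to extract suitable arcs from $\alpha$ and $\beta$.

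\subsection{Strands and bands}

Let $(I,J)$ be either the pair $(a,b)$, or a pair of arcs $I\subset a$ and $J\subset b$ with $|I\cap J|\ge3$. A \emph{strand} is an edge of the graph $I\cup J$ which lies in $J$ and has both ends on $I$. A face of $I\cup J$ is \emph{plain} if it is an unmarked quadrilateral with sides alternately in $I$ and $J$, and does not touch an endpoint of $I$ or $J$.

The plain faces link the strands into chains. No chain closes up: for arcs this is because $I$ contains no circle, and for $(a,b)$ a closed chain would make $S$ an unmarked torus. A maximal chain, together with its plain faces, will be called a \emph{band}. It may consist of a single strand. Its \emph{width} is the number of its strands. A band of width $w$ is the image of a rectangle in $S-\Omega$. Its two \emph{ends} are the sides which lie in $I$. Each end runs along $I$ through $w$ consecutive points of $I\cap J$, and so is embedded.

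\begin{Lem}\label{count}
The pair $(a,b)$ has at most $3\zeta$ bands. A pair of arcs has at most $3\zeta+7$ bands.
\end{Lem}

\begin{proof}
Let $n=|I\cap J|$, and let $s(F)$ be the number of sides of strands on the boundary of a face $F$. For $(a,b)$ there are $n$ strands and $\chi(I\cup J)=-n$. For arcs there are $n-1$ strands and $\chi(I\cup J)=2-n$. Hence
\[\sum_F\Bigl(\tfrac12s(F)-\chi(F-\Omega)\Bigr)\]
equals $\zeta$ in the first case and $\zeta+1$ in the second. An unmarked disc has $s(F)\ge2$, since no bicorn is null-homotopic. So each term is at least $s(F)/6$, unless $F$ is an unmarked disc with $s(F)=2$, in which case the term vanishes. Such a disc is plain unless it touches one of the four endpoints. The sum of $s(F)$ over the faces which are not plain is therefore at most $6\zeta$ in the first case and $6(\zeta+1)+8$ in the second. This sum is twice the number of bands.
\end{proof}

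For an arc $I\subset a$, let $Y(I)$ be the set of curves carried by graphs $I\cup b'$, where $b'$ is a subarc of $b$ with $|I\cap b'|=3$. Define $Y(J)$ for an arc $J\subset b$ in the same way, with $a$ and $b$ exchanged. Given two such graphs $I\cup b'$ and $I\cup b''$, we can push one of them off both $a$ and $b$ so that they cross at most six times. By Lemma \ref{hempel},
\begin{equation}\label{eqY}
\diam Y(I)\le7\qquad\text{and}\qquad\diam Y(J)\le7.
\end{equation}

\subsection{Arcs with disjoint lifts}

\begin{Prop}\label{spread}
Let $I\subset a$ and $J\subset b$ be arcs with $|I\cap J|\ge3$. If some lift of $I$ is disjoint from some lift of $J$, then every $y\in Y(I)$ is within distance $24(\deg P-1)$ of $Y(J)$.
\end{Prop}

\begin{proof}
Let $\tilde J$ be the given lift of $J$. Call a lift of $I$ \emph{hit} if it meets $\tilde J$, and \emph{missed} otherwise. The number $k(I)$ of hit lifts satisfies $1\le k(I)<\deg P$. We prove by induction on $k(I)$ that $y$ is within $24\,k(I)$ of $Y(J)$.

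Call a strand \emph{mixed} if one of its lifts joins a hit lift of $I$ to a missed one. Rectangles lift, so the strands of a band are either all mixed or all unmixed. Let $w$ be the largest width of a mixed band, with $w=0$ if there is none.

\smallskip\noindent\emph{Step 1: a curve avoiding the unmixed strands.}
Let $\Gamma$ be obtained from $I\cup J$ by deleting the interiors of the mixed strands. Then $\Gamma$ is connected, while $P^{-1}(\Gamma)$ is not. As $\Sigma-P^{-1}(\Omega)$ is connected, $\pi_1(\Gamma)$ does not surject onto $\pi_1(S-\Omega)$.

Add the mixed strands back one at a time, and let $\Gamma'\supseteq\Gamma$ be the first graph in this sequence which does not lie in a disc with at most one marked point. It exists by Corollary \ref{three}. If $\Gamma'\ne\Gamma$, then the image of $\pi_1(\Gamma')$ is generated by two elements, whereas $\pi_1(S-\Omega)$ has rank at least three. So in all cases $\pi_1(\Gamma')$ does not surject. Consequently some boundary component $x$ of a thin regular neighbourhood of $\Gamma'$ is essential: otherwise, every complementary component would be a disc with at most one marked point.

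The curve $x$ misses $I$ and meets each component of $b-I$ at most twice. Hence $i(x,y)\le4$, and $d_S(x,y)\le6$. Moreover, $x$ meets $J$ only in mixed strands, so Lemma \ref{count} gives
\begin{equation}\label{eqx}
|x\cap J|\le2(3\zeta+7)\,w\le13\,\zeta w.
\end{equation}
Suppose $w\le2$. The union of $J$ with a subarc of $I$ meeting it three times carries a curve $z\in Y(J)$, and $i(x,z)\le26\zeta$. By Lemma \ref{linear}, $d_S(y,z)\le6+18$, and we are done. So assume $w\ge3$.

\smallskip\noindent\emph{Step 2: shortening $I$.}
Take a mixed band of width $w$, and a lift of it with one end on a hit lift of $I$ and the other on a missed lift. We claim that the first of these ends is disjoint from $\tilde J$. Indeed, a point of intersection would be an endpoint of a lifted strand in the lifted band. By uniqueness of path lifting, that entire lifted strand would lie in $\tilde J$. But its other endpoint is on a missed lift.

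Project this end to $S$ and enlarge it slightly. We obtain an arc $I'\subset I$ with $|I'\cap J|=w$ and $k(I')<k(I)$. The arc $J$ contains $\lfloor(w-1)/2\rfloor\ge w/4$ subarcs with disjoint interiors, each of which has its endpoints on $I'$ and meets $I'$ exactly three times. By \eqref{eqx}, one of them meets $x$ at most $52\zeta$ times. Its union with $I'$ carries a curve $y'\in Y(I')$ with $i(x,y')\le52\zeta$. So $d_S(y,y')\le6+18$ by Lemma \ref{linear}. The inductive hypothesis, applied to $I'$ and $y'$, finishes the proof.
\end{proof}

\subsection{Arcs arising from minimisers}

Write $\tilde a=P^{-1}(a)$ and $\tilde b=P^{-1}(b)$. The faces of $\tilde a\cup\tilde b$ are discs with at most one marked point, so every curve on $\Sigma$ meets $\tilde a\cup\tilde b$. For the rest of the paper, strands, bands and plain faces are those of the pair $(a,b)$.

\begin{Lem}\label{follow}
Suppose $d_S(a,b)>21$ and $a$ is a minimiser for $\alpha$. Put $\alpha$ in minimal position with $\tilde a$ and $\tilde b$, avoiding $\tilde a\cap\tilde b$. Then there is an arc $I\subset a$ with $|I\cap b|\ge3$, and a lift $\tilde I$ of it, with the following properties.
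\begin{enumerate}
\item For every arc $I^+\subset a$ containing $I$, some curve in $Y(I^+)$ is within distance $21$ of $a$.
\item At each point of $\tilde I\cap\tilde b$, the two quadrants on one side of $\tilde I$ belong to lifts of plain faces in which a subarc of $\alpha$ joins the two $\tilde b$--sides.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $N=i(a,b)$. Lemma \ref{mincollar} gives $N\,|\alpha\cap\tilde a|\le4\,|\alpha\cap\tilde b|$. So some immersed path in $\alpha$ misses $\tilde a$ and crosses $\tilde b$ at least $N/4$ times. (If $\alpha$ misses $\tilde a$, we go around $\alpha$ sufficiently often.) Its projection to $S$ crosses a sequence of at least $N/4$ strands. It never leaves an unmarked face through the side by which it entered, since that would give a bigon between $\alpha$ and $\tilde b$.

Break this sequence into \emph{runs} at each passage through a face which is not plain. Each run consists of consecutive strands of a band, and every run other than the first and last contains all the strands of its band. Let $w$ be the largest number of strands in a run. We claim that there is a curve $x$, disjoint from $a$, such that
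\begin{equation}\label{eqrun}
|x\cap b|\le28\,\zeta w.
\end{equation}

Let $\Theta\subset S-a$ be the graph dual to the bands. It has a vertex in each face which is not plain, placed at the marked point if there is one. It has an edge for each band, crossing every strand of that band once. The runs other than the first and last define an edge path in $\Theta$, possibly empty, which backtracks only at marked vertices. Let $\Theta'$ be its image. By Lemma \ref{count}, $\Theta'$ has at most $3\zeta$ edges, and each of them meets $b$ at most $w$ times. There are three cases.
\begin{itemize}
\item If $\Theta'$ contains an embedded cycle, push the cycle off the marked points to obtain $x$. It misses $a$ and crosses some strand exactly once. It is therefore non-separating, and hence essential. We have $|x\cap b|\le3\zeta w$.
\item If $\Theta'$ contains two marked vertices, take an embedded path in $\Theta'$ which joins two marked vertices and contains no others. Let $x$ be the boundary of a thin neighbourhood of it. Then $x$ is essential and $|x\cap b|\le6\zeta w$.
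\item Otherwise $\Theta'$ is empty, or is a tree with at most one marked vertex. The edge path then backtracks at most once, so it has length at most $6\zeta$. Hence $N/4\le(6\zeta+2)w\le7\zeta w$, and we take $x$ to be a parallel copy of $a$.
\end{itemize}
This proves the claim. If $w\le4$, then \eqref{eqrun} and Lemma \ref{linear} give $d_S(a,b)\le21$. So $w\ge5$.

A longest run spans a rectangle made of $w-1$ plain faces, and $\alpha$ passes through a lift of this rectangle, crossing each lifted strand in turn. Choose one of the two sides of the rectangle which lie in $a$. Let $I$ be an arc in this side which contains the endpoints of the middle $w-2$ strands and no other points of $b$. Let $\tilde I$ be its lift along the lifted rectangle. Then (2) holds.

The arc $I$ cuts $b$ into $w-2\ge3$ pieces. By \eqref{eqrun}, the union $b'$ of some two consecutive pieces satisfies
\[|x\cap b'|\le\frac{56\,\zeta w}{w-2}\le112\,\zeta.\]
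Given $I^+\supseteq I$, some subarc of $b'$ meets $I^+$ exactly three times. Its union with $I^+$ carries a curve $y\in Y(I^+)$. Since $x$ misses $a$, we have $i(x,y)\le112\zeta$. Thus $d_S(a,y)\le1+20$ by Lemma \ref{linear}, which proves (1).
\end{proof}

\subsection{Proof of Lemma \ref{disjoint}}

If $\deg P=1$, then $a$ and $b$ are disjoint from $P(\alpha)$ and $P(\beta)$ respectively, and $d_S(a,b)\le3$. So assume $\deg P\ge2$ and $d_S(a,b)>21$. In particular, $a$ and $b$ fill. Realise $\alpha$ and $\beta$ disjointly, and in minimal position with $\tilde a$ and $\tilde b$. Lemma \ref{follow}, applied to $\alpha$, gives an arc $I\subset a$ and a lift $\tilde I$. Applied to $\beta$, with $a$ and $b$ exchanged, it gives an arc $J\subset b$ and a lift $\tilde J$. The plain faces are the same in both applications.

The lifts $\tilde I$ and $\tilde J$ are disjoint. Indeed, at a point of intersection, the two pairs of quadrants in Lemma \ref{follow}(2) would have a quadrant in common. In the corresponding quadrilateral, $\alpha$ would join the two $\tilde b$--sides and $\beta$ would join the two $\tilde a$--sides, so $\alpha$ would meet $\beta$.

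If $|I\cap J|\ge3$, then Lemma \ref{follow}(1), Proposition \ref{spread} and \eqref{eqY} give
\[d_S(a,b)\le21+24(\deg P-1)+7+21=24\deg P+25.\]
If $|I\cap J|\le2$, enlarge $J$ to an arc $J^+$ which meets $I$ exactly three times. This is possible because $|I\cap b|\ge3$. A curve carried by $I\cup J^+$ lies in both $Y(I)$ and $Y(J^+)$, so Lemma \ref{follow}(1) and \eqref{eqY} give
\[d_S(a,b)\le21+7+7+21=56.\]
Since $\deg P\ge2$, both bounds are at most $40\deg P$. \qed

\end{document}
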